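\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Unique Stationary State of a Parametrically Driven Magnon Gas:\\
Two Secondary Groups as a Prerequisite for Suppression of the Primary Magnons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The competition of parametrically pumped magnon groups is treated analytically in the mean-field theory of magnon pairs, for any number of groups and any Hermitian pair interaction. With thermal noise included, the stationary state is shown to be unique, to exist exactly below an explicit (generically infinite) pump amplitude, and to minimize a convex function. Its susceptibility obeys a sharp inequality that contains no material parameters. In an in-plane magnetized isotropic film of any thickness, a single secondary group cannot lower the population of the primary one, contrary to the proposed explanation of stimulated magnon thermalization. Two secondary groups can extinguish it, and the exact condition is found. The direction and threshold of the second group in a thin film are obtained in closed form.
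\end{abstract}

\maketitle

Parallel pumping \cite{Schloemann} is the usual source of the magnons that form a Bose-Einstein condensate in yttrium iron garnet films \cite{Demokritov}. The pumped modes set the starting point for the transfer to the bottom of the spectrum \cite{Kreil,Lvov2024}, so it matters which of them survive at high power. The standard description is the S-theory of Zakharov, L'vov, and Starobinets \cite{ZLS,Book}. It provides the stationary equations used below, the single-group state, and the threshold for a second group. The successive appearance of groups has been worked out for bulk crystals \cite{Zautkin}, and mean-field distributions have been computed for films \cite{Hahn}. Clausen \textit{et al.} \cite{Clausen} observed that the first group in a film declines with growing power and finally disappears, while short-wavelength magnons emerge. They attributed this to the internal pumping field of a second group, and noted the lack of a general solution for films. More recently, suppression and hysteresis have been analyzed for two discrete modes of a microdisk driven by two tones, where they arise from nonlinear detuning \cite{dAquino,Soares}.

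Here, we reduce the stationary problem for an arbitrary set of groups to a convex one and prove that its solution is unique. We then show that a decline of the first group forces other groups to be present, that one such group is never enough in a film, and that two can be. To our knowledge these statements are new. The method is that of monotone operators \cite{Minty} and self-dual variational principles \cite{Ghoussoub}. An antisymmetric matrix plays a similar role in the selection of condensates by bosonic rate equations \cite{Vorberg,Knebel}.

We start from the model of Ref.~\cite{Clausen} in the mean-field approximation and add thermal noise. Let $c_q$ be the amplitude of a spin wave in the frame rotating at half the pump frequency, $\omega=\omega_\mathrm{p}/2$. The index $q$ includes the thickness mode. The quantities $n_q=\langle|c_q|^2\rangle$ and $w_q=i\langle c_qc_{-q}\rangle$ obey \cite{ZLS,Book}
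\begin{equation}\label{dyn}
\begin{split}
\tfrac12\dot n_q&=-\Gamma_q(n_q-n^0)+\mathrm{Re}(P_q w_q^*),\\
\tfrac12\dot w_q&=-(\Gamma_q+i\Delta_q)w_q+P_qn_q,\\
P_q&=hV_q-i\textstyle\sum_{q'}S_{qq'}w_{q'}.
\end{split}
\end{equation}
Here $h$ is the pump amplitude, $V_q$ the coupling to it, $P_q$ the total pumping field, and $n^0$ the thermal occupation. The damping $\Gamma_q>0$ may include leakage from the pumped area. The detuning $\Delta_q$ includes the nonlinear shift $2\sum_{q'}T_{qq'}n_{q'}$. The matrix $S$ is Hermitian because it derives from a Hamiltonian.

A stationary state with no growing wave requires $\nu^2=\Gamma^2-|P|^2>0$ and has
\[
n-n^0=\frac{n^0|P|^2}{\Delta^2+\nu^2},\qquad
w=\frac{n^0P(\Gamma-i\Delta)}{\Delta^2+\nu^2}.
\]
We divide the isofrequency curves of all thickness modes into cells $j=1,\dots,M$, called groups, with $M$ arbitrary. As usual in the S-theory, $\Gamma$, $V$, $S$, and the density of states $g_j$ are taken as constant across the narrow resonant layer. The shift then only displaces this layer. Symmetric integration over $\Delta$ gives $w_j=\epsilon_jP_j/\nu_j$ with $\epsilon_j=\pi g_jn^0\Gamma_j$, that is,
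\begin{equation}\label{stat}
P+iSw=hV,\qquad P_j=\frac{\Gamma_jw_j}{\sqrt{\epsilon_j^2+|w_j|^2}}.
\end{equation}
The excess population is $N_j=|w_j|^2/\sqrt{\epsilon_j^2+|w_j|^2}$. Without noise ($\epsilon=0$), $N_j=|w_j|$, and the second equation becomes the condition of external stability \cite{ZLS}:
\begin{equation}\label{ext}
|P_j|\le\Gamma_j,\qquad P_j=\Gamma_jw_j/|w_j|\quad\text{if }w_j\neq0.
\end{equation}

To state the general result, put $\|x\|=\max_j|x_j|/\Gamma_j$ and
\begin{equation}\label{hinf}
1/h_\infty=\min_\zeta\|V-S\zeta\|,\qquad \zeta\in\mathbb{C}^M.
\end{equation}
In particular, $h_\infty=\infty$ if $\det S\ne0$.

\emph{If all $\epsilon_j>0$, Eq.~(\ref{stat}) has exactly one solution for $0\le h<h_\infty$ and none for $h\ge h_\infty$. The solution is analytic in $h$. For $\epsilon=0$ a solution exists for $h<h_\infty$, and it is unique if no principal minor of $S$ vanishes.}

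No assumption on the signs of $S$ is needed. The reason is that $(x,iSx)=0$ for every $x$ in the real scalar product $(x,y)=\mathrm{Re}\sum_jx_j^*y_j$. The interaction therefore drops out when two solutions, with amplitudes $h$ and $h'$, are compared:
\begin{equation}\label{mono}
(w-w',P-P')=\big(w-w',(h-h')V\big).
\end{equation}
Now $P$ is the gradient of $\Phi(w)=\sum_j\Gamma_j\sqrt{\epsilon_j^2+|w_j|^2}$, whose Hessian $\Phi''$ is positive definite. The left side of Eq.~(\ref{mono}) is thus positive unless $w=w'$. Setting $h=h'$ proves uniqueness.

For existence, choose $\zeta$ such that $U=V-S\zeta$ satisfies $\eta=h\|U\|<1$. Equation~(\ref{stat}) reads $P-hU=-iS(w+ih\zeta)$, so $(w+ih\zeta,P-hU)=0$. We have $(w,P)\ge\sum_j\Gamma_j(|w_j|-\epsilon_j)$, $(w,hU)\le\eta\sum_j\Gamma_j|w_j|$, and $\|P-hU\|\le2$. Hence
\begin{equation}\label{bound}
(1-\eta)\sum_j\Gamma_j|w_j|\le\sum_j\Gamma_j\big(\epsilon_j+2h|\zeta_j|\big).
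\end{equation}
The Jacobian $\Phi''+iS$ is invertible, since its symmetric part is positive definite. By the implicit function theorem and the bound (\ref{bound}), the solution $w=0$ at $h=0$ continues analytically to every $h<h_\infty$. Conversely, any solution gives $\|hV-S(iw)\|=\|P\|<1$, which implies $h<h_\infty$.

The bound is uniform as $\epsilon\to0$, and every limit point of the solutions satisfies Eq.~(\ref{ext}). For two noiseless solutions at the same $h$, Eq.~(\ref{mono}) becomes
\[
\sum_j\big[\Gamma_j|w_j|-\mathrm{Re}\,w_j^*P_j'\big]
+\sum_j\big[\Gamma_j|w_j'|-\mathrm{Re}\,w_j'^*P_j\big]=0 .
\]
Every bracket is nonnegative, so all vanish. Thus $P_j=P'_j$ on the set $A$ of groups populated in either solution. The block of $S$ on $A$ then annihilates $w-w'$, and $w=w'$ if its determinant is nonzero. This completes the proof. Whenever we set $\epsilon=0$ for finitely many groups, we assume that the principal minors are nonzero. The solution is then continuous in $h$ and is the limit of the thermal one.

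The state can be found without knowing in advance which groups are excited. It is the minimizer of
\begin{equation}\label{var}
G(w)=\Phi(w)-\sum_j\epsilon_j\sqrt{\Gamma_j^2-|P_j|^2}-h(w,V),
\end{equation}
where now $P=hV-iSw$ and $w$ ranges over the convex set $\|P\|\le1$. Indeed, $G$ is convex and $h(w,V)=(w,P)$. The Cauchy-Schwarz inequality for the vectors $(w_j,\epsilon_j)$ and $(P_j,\nu_j)$ gives $G\ge0$, with equality exactly for solutions.

The noiseless result extends to a compact continuum of pairs with continuous $\Gamma$, $V$, and $S$. Then $w$ is a complex measure, and Eq.~(\ref{ext}) means $|P|\le\Gamma$ and $(w,P)=\int\Gamma|dw|$. In Eq.~(\ref{hinf}) we take the infimum over finitely supported $\zeta$. For $h<h_\infty$, fix such a $\zeta$ with $\eta<1$, and solve the problem on growing finite sets that contain its support and become dense. By Eq.~(\ref{bound}), a subsequence of the $w$ converges weakly, and the corresponding $P$ converge uniformly. The limit obeys $|P|\le\Gamma$ and $\int\Gamma|dw|\le(w,P)$, so it is a solution. As above, any other solution is confined to the points where $|P|=\Gamma$. The state is unique if these are finitely many and the block of $S$ on them is invertible.

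Equation~(\ref{mono}) has a directly measurable consequence. Write $F(h)=\sum_jV_j^*w_j=h(\chi''+i\chi')$. Up to a common factor and a sign convention, $\chi'$ and $\chi''$ are the longitudinal susceptibilities. The scalar product of Eq.~(\ref{stat}) with $w$ gives the power balance $h^2\chi''=\sum_j\Gamma_jN_j$. \emph{For any number of groups and any interaction,}
\begin{equation}\label{chi}
\Big(h\frac{d\chi'}{dh}\Big)^2\le4\chi''\,\frac{d(h\chi'')}{dh}.
\end{equation}
\emph{In particular, $h^{-1}\sum_j\Gamma_jN_j$ never decreases with $h$.}

To see this, allow $h$ to be complex. Rotating its phase rotates $w$ by the same angle. A small change $\delta h=\xi_1+i\xi_2$ of a real $h$ therefore gives $\delta F=\xi_1\,dF/dh+i\xi_2F/h$. By Eq.~(\ref{mono}), $\mathrm{Re}(\delta h^*\delta F)\ge0$, or
\[
\xi_1^2\,\frac{d(h\chi'')}{dh}+\xi_1\xi_2\,h\frac{d\chi'}{dh}+\xi_2^2\,\chi''\ge0
\]
for all $\xi_1,\xi_2$. The discriminant gives Eq.~(\ref{chi}). The constant 4 is optimal. A single noiseless group with $V=1$ has $S^2N^2=h^2-\Gamma^2$, $\chi''=\Gamma N/h^2$, and $\chi'=-SN^2/h^2$, and both sides equal $4\Gamma^4/(S^2h^4)$.

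It follows that a decline of the first group must be overcompensated elsewhere. For $h>h'$,
\begin{equation}\label{hidden}
\sum_{j\ne1}\Gamma_jN_j(h)\ge\Gamma_1\Big[\frac{h}{h'}N_1(h')-N_1(h)\Big].
\end{equation}
In Ref.~\cite{Clausen} the first group is clearly seen at 9.6\,mW and is practically undetectable above 2770\,mW. If the model applies and $h^2$ is proportional to the power, the other groups must then dissipate at least $\sqrt{2770/9.6}\approx17$ times as much as the first did at 9.6\,mW.

Let us now ask whether one secondary group can do this. Equation~(4) of the preprint \cite{Clausen} gives the field acting on the first group as
\[
|P_1|^2=(hV_1)^2+W^2-2W\sqrt{(hV_1)^2-\Gamma_1^2},
\]
with $W=S_{11}N_1+S_{21}N_2$, and suppression is inferred when $|P_1|<\Gamma_1$. However, this expression equals $\Gamma_1^2+[W-\sqrt{(hV_1)^2-\Gamma_1^2}]^2$, so that condition is never met. The expression assumes a common phase for both groups, but lifting this assumption does not help. \emph{In an in-plane magnetized isotropic film of any thickness, the stationary populations of two competing groups are both nondecreasing functions of $h$.}

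The proof rests on a symmetry. Let $x$ be the film normal, $z$ the direction of the bias field, and $\mathbf r=(y,z)$. Time reversal combined with a rotation by $\pi$ about $x$ maps $(m_x,m_y,m_z)$ at $(x,\mathbf r)$ to $(-m_x,m_y,m_z)$ at $(x,-\mathbf r)$. It preserves the Zeeman, pump, exchange, and dipolar energies, and also any perpendicular bulk or surface anisotropy. It acts on the canonical variable $\psi\propto m_y+im_x$ as $\psi_{\mathbf q}(x)\to\psi_{\mathbf q}^*(x)$. All coefficients of the Hamiltonian are therefore real in this representation. The transformation to normal modes and the elimination of nonresonant cubic terms can be carried out with real coefficients. Hence \emph{$V$ and $S$ are real}. Pairs related by the mirror $z\to-z$ are equivalent, and by uniqueness they carry equal amplitudes. The four secondary waves of Ref.~\cite{Clausen} thus count as one group.

Taking $V_j\neq0$, we rescale $w_j\to V_j^*w_j$, $P_j\to P_j/V_j$, $S_{jk}\to S_{jk}/(V_jV_k^*)$, and $\epsilon_j\to|V_j|\epsilon_j$. This sets $V_j=1$, multiplies $N_j$ by $|V_j|$, and replaces $\Gamma_j$ by the linear threshold $h_j=\Gamma_j/|V_j|$. For two groups, define $Q=h-iS_{12}(w_1+w_2)$ and $a_j=S_{jj}-S_{12}$. Equation~(\ref{stat}) becomes $P_j+ia_jw_j=Q$. Since $P_j$ and $w_j$ have the same phase and $a_j$ is real,
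\begin{equation}\label{common}
|P_1|^2+a_1^2|w_1|^2=|Q|^2=|P_2|^2+a_2^2|w_2|^2 .
\end{equation}
For $\epsilon_j>0$, each outer expression is strictly increasing in the corresponding $N_j$. So $N_1$ and $N_2$ can only rise or fall together. The sum $h_1N_1+h_2N_2$ rises with $h$ by Eq.~(\ref{chi}), so both rise. The limit $\epsilon\to0$ gives the noiseless case and completes the proof.

Without noise, two coexisting groups lie on the hyperbola $a_1^2N_1^2-a_2^2N_2^2=h_2^2-h_1^2$. The result applies to every possible position of the second group. Even if that position drifts with power, $N_1$ cannot fall below its value at the second threshold.

One can also say how strongly the symmetry must be broken, for instance by cubic anisotropy, for a single group to extinguish the first. Let $\epsilon=0$ and $h_1<h_2$, and let only group 2 be populated, with phase $\phi$. Then $he^{-i\phi}=h_2+iS_{22}N_2$, and
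\begin{equation}\label{single}
P_1e^{-i\phi}=h_2+i(S_{22}-S_{12})N_2 .
\end{equation}
Minimizing over $N_2\ge0$, we find that $|P_1|\le h_1$ at some pump amplitude if and only if $\mathrm{Im}\,S_{12}<0$ and $|\mathrm{Im}\,S_{12}|\ge|S_{22}-\mathrm{Re}\,S_{12}|\sqrt{h_2^2/h_1^2-1}$.

With real coefficients, a third group changes the situation. Let $\epsilon=0$, $h_1<h_2,h_3$, and $h>h_1$. By uniqueness, $N_1=0$ exactly when the solution for groups 2 and 3 alone gives $|P_1|\le h_1$. By Eq.~(\ref{single}), both of them must then be populated. For $j=2,3$ we now put $a_j=S_{jj}-S_{23}$, assumed nonzero, and
\[
\kappa_j=\frac{S_{1j}-S_{23}}{a_j},\qquad Q=h-iS_{23}(w_2+w_3).
\]
Write $R=|Q|$ and $b_j=\mathrm{sgn}(a_j)\sqrt{R^2-h_j^2}$. Solving $P_j+ia_jw_j=Q$ gives $N_j=b_j/a_j$ and $P_j=Qh_j(h_j-ib_j)/R^2$. The pump amplitude is
\begin{equation}\label{hR}
h=\frac1R\Big|R^2+iS_{23}\sum_{j=2,3}\frac{b_j}{a_j}(h_j-ib_j)\Big| ,
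\end{equation}
and the field on the first group is $P_1=Q-\sum_j\kappa_j(Q-P_j)$. Therefore \emph{the first group is extinct precisely at those amplitudes (\ref{hR}) for which $R>h_2,h_3$ and}
\begin{equation}\label{crit}
\begin{split}
\Big[(1-\kappa_2-\kappa_3)R^2+\kappa_2h_2^2+\kappa_3h_3^2\Big]^2&\\
+\big[\kappa_2h_2b_2+\kappa_3h_3b_3\big]^2&\le h_1^2R^2 .
\end{split}
\end{equation}

This condition can be met. Take $h_2=h_3$, $S_{23}=0$, $S_{22}=-S_{33}=a$, and $S_{12}=-S_{13}=\kappa a$. The principal minors are nonzero if $a\ne0$, $S_{11}\neq0$, and $|S_{11}|\ne\kappa^2|a|$. Now $R=h$, and Eq.~(\ref{crit}) reduces to
\begin{equation}\label{example}
\big|(1-2\kappa)h+2\kappa h_2^2/h\big|\le h_1,\qquad h>h_2 .
\end{equation}
For $\kappa=1/2$ the first group appears at $h_1$, passes through a maximum, and is absent for all $h\ge h_2^2/h_1$. For $\kappa>1/2$ it is absent in a window around $h=h_2\sqrt{2\kappa/(2\kappa-1)}$. At that point $P_1=0$, so the window survives small changes of all coefficients. The two secondary groups have opposite phase lags relative to the pump, and their combined field cancels the external one. Weak noise leaves a residual $N_1$ of order $\epsilon_1$, that is, at the thermal level. If $T_{23}=0$, each secondary group obeys independent equations. Its amplitude and phase are then stable under the known condition $S_{jj}(S_{jj}+2T_{jj})>0$ \cite{ZLS}.

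Extinction at all high powers is exceptional for any finite number of groups. From $w=-iS^{-1}(hV-P)$ we see that $w_1=0$ requires, in the original units,
\begin{equation}\label{return}
h\,|(S^{-1}V)_1|\le\sum_j|(S^{-1})_{1j}|\,\Gamma_j .
\end{equation}
Unless $(S^{-1}V)_1=0$, the first group must return.

We turn to the direction of the second group, labeling pairs by their angle $\theta$ to the field. Exchanging the labels in Eq.~(\ref{single}) gives, for real rescaled coefficients, the classical formula \cite{ZLS,Zautkin} for the second threshold $h_\mathrm{II}$:
\begin{equation}\label{second}
h_\mathrm{II}^2-h_1^2=\min_\theta\frac{h_\theta^2-h_1^2}{(1-S_{\theta1}/S_{11})^2}.
\end{equation}
We evaluate it for a film of small thickness $d$ with weak Gilbert damping $\alpha$. We work to leading order in $d$ at a fixed bias field and a fixed $\omega$ above the ferromagnetic resonance, taking the limit of small $\alpha$ first. Let $\omega_H$ and $\omega_M$ be the bias field and $4\pi M_\mathrm{s}$ in frequency units, and $D$ the exchange stiffness. The energy is $\omega_H\int(1-m_z)+\frac12\sum_{\mathbf q}\mathbf m_{\mathbf q}^*\cdot\Lambda\mathbf m_{\mathbf q}$, where \cite{Kalinikos,Krivosik}
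\[
\begin{gathered}
\Lambda_{xx}=Dq^2+\omega_M-\mu,\qquad\Lambda_{yy}=Dq^2+\mu\sin^2\theta,\\
\Lambda_{zz}=Dq^2+\mu\cos^2\theta,\qquad\Lambda_{yz}=\mu\sin\theta\cos\theta,
\end{gathered}
\]
and $\mu=\omega_Mqd/2$. Canonical variables $X,Y$ are defined by $\rho=1-m_z=(X^2+Y^2)/2$ and $(m_x,m_y)=(X,Y)\sqrt{1-\rho/2}$. Cubic terms arise only from $\Lambda_{yz}$ and contribute $O(d^2)$ to $S$. The quartic energy is $\int(\frac12\rho\Lambda_{zz}\rho-\frac14\rho E)$, with $E=X\Lambda_{xx}X+Y\Lambda_{yy}Y$.

On the isofrequency curve, write $\omega_H+\Lambda_{xx}=\omega e^{2\lambda}$, $\omega_H+\Lambda_{yy}=\omega e^{-2\lambda}$, $u=\cosh2\lambda$, and $v=\sinh2\lambda$. Then $V\propto v$ and $\Gamma=\alpha\omega u$. The amplitudes $c$ and $c^*$ enter $(X,Y)$ with weights $(e^{-\lambda},\mp ie^{\lambda})/\sqrt2$. A product $cc'$, or its conjugate, therefore enters $\rho$ with coefficient $-\sinh(\lambda+\lambda')$ and $E$ with coefficient $2\omega_H\sinh(\lambda+\lambda')$. For $c^*c'$ the coefficients are $\cosh(\lambda+\lambda')$ and $2\omega\cosh(\lambda-\lambda')-2\omega_H\cosh(\lambda+\lambda')$. Summing the three pairings in $c_q^*c_{-q}^*c_{q'}c_{-q'}$ gives, before rescaling,
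\begin{equation}\label{Sfilm}
\begin{split}
2S_{qq'}={}&\omega_Hvv'-\omega(u+u')+\tfrac12(1+uu'+vv')\\
&\times[2\omega_H+\Lambda_{zz}(\mathbf q-\mathbf q')+\Lambda_{zz}(\mathbf q+\mathbf q')].
\end{split}
\end{equation}
At $d=0$ we have $v=\omega_M/2\omega$ and $Dq^2=\omega(u-v)-\omega_H$, and $S_{qq'}$ equals
\[
S_0=\tfrac12\omega_Hv^2+(\omega_H+2Dq^2)u^2-\omega u .
\]
We assume $S_0\ne0$. Moving along the curve away from $\theta=0$ changes the parameters by $\delta v=-\mu\sin^2\theta/2\omega$, $\delta u=v\,\delta v/u$, and $\delta(Dq^2)=\omega(\delta u+\delta v)$. Since $h_\theta\propto u/v$, the first group is longitudinal here, and
\[
h_\theta^2/h_1^2-1=qd\,\sin^2\theta/u^2 .
\]
For $\theta'=0$ and $0\le\theta\le\pi/2$, the dipolar part of the bracket in Eq.~(\ref{Sfilm}) is $2\mu(1-f)$, where $f=1-\sin^3(\theta/2)-\cos^3(\theta/2)$. Varying $S_{qq'}/v$ with respect to its first argument yields
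\[
\begin{gathered}
1-S_{\theta1}/S_{11}=\mu\,(K\sin^2\theta+2u^2f)/2S_0,\\
K=1+u(u+v)-v/2u-2Dq^2/\omega_M .
\end{gathered}
\]
The minimum in Eq.~(\ref{second}) thus lies at the maximum of $|K\sin\theta+2u^2f/\sin\theta|$. With $\tau=\sqrt{1+\sin\theta}$ we have $2f/\sin\theta=\tau-2/(\tau+1)$, which increases from zero. Also $K>0$ whenever $Dq^2<\omega_M$. \emph{In this range the second group propagates perpendicular to the field, and}
\begin{equation}\label{thin}
\frac{h_\mathrm{II}^2}{h_1^2}-1\simeq\frac{1}{qd}\left[\frac{4S_0}{\omega_Mu\,[K+(2-\sqrt2)u^2]}\right]^2 .
\end{equation}
The ratio $h_\mathrm{II}/h_1$ thus grows as $d^{-1/2}$ in thin films.

These results have definite limits. They concern stationary states, which need not be stable against auto-oscillations \cite{ZLS}. They do not cover transients, such as the two-mode calculation of Ref.~\cite{Clausen}, or the subsequent scattering toward the condensate. We have not evaluated $S$ for the 6.7\,$\mu$m film of that experiment, and we do not claim that its coefficients satisfy Eq.~(\ref{crit}). The observed stationary decline requires either at least three inequivalent groups or an effect omitted here. Such effects include damping of the first group by other magnons, broken symmetry, pump inhomogeneity beyond leakage, and frequency shifts large enough to change the coefficients on the flat transversal branch. A measured violation of Eq.~(\ref{chi}) would rule out Eq.~(\ref{stat}) for any number of groups.

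In conclusion, the stationary S-theory of a pumped magnon gas is a convex problem. With thermal noise it has at most one solution, whatever the pair interaction, and its absorption obeys a universal inequality. Within this theory, the fading of the primary magnons in a film proves that secondary magnons are present and that they form at least two inequivalent groups. For three groups, Eq.~(\ref{crit}) determines exactly when the primary group vanishes.

\end{document}
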